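\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\boldsymbol{\lambda}}

\title{A small ratio set makes $(A+A)/(A+A)$ large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite set of real numbers with ratio set $A:A$, and write $K=|A|^2/|A:A|$. We prove that
$$\left|\frac{A+A}{A+A}\right|\gg |A|^2\,\frac{K^{1/5}}{\log^{1/10}(2K)}.$$
This improves the bounds $|A|^2K^{1/25}/\log|A|$ of Roche-Newton and $|A|^2K^{1/8}/\log |A|$ of Lund. It also gives the sharp implication
$$\left|\frac{A+A}{A+A}\right|\ll|A|^2\ \Rightarrow\ |A:A|\gg|A|^2.$$
The main new tool is an incidence estimate for dilates of M\"obius curves, obtained by counting nearly collinear triples of consecutive points.
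\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\mathbb R$, the \textit{sum set}, \textit{product set} and \textit{ratio set} are
$$A+A:=\{a+b:a,b\in A\},\qquad AA:=\{ab:a,b\in A\},$$
$$A:A:=\{a/b:a,b\in A,\ b\neq0\}.$$
The sum-product problem of Erd\H os and Szemer\'edi \cite{ES} asks how small $\max\{|A+A|,|AA|\}$ can be. Solymosi \cite{So} obtained the lower bound $|A|^{4/3-o(1)}$ by adding points on neighbouring lines through the origin. Konyagin and Shkredov \cite{KS} went past the exponent $4/3$ by working with clusters of such lines; see \cite{Cu} for a recent refinement. In the other direction, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have shown that the conjectured bound $|A|^{2-o(1)}$ fails over the reals.

Our subject is the set
$$\frac{A+A}{A+A}:=\left\{\frac{a+b}{c+d}:a,b,c,d\in A,\ c+d\neq0\right\},$$
for which quadratic growth does hold. Balog and Roche-Newton \cite{BRN} showed that every finite set $A$ of positive reals satisfies
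\begin{equation}\label{brn}
\left|\frac{A+A}{A+A}\right|\geq2|A|^2-1.
\end{equation}
Arithmetic progressions attain this order of magnitude, and Roche-Newton and Zhelezov \cite{RNZ} conjectured that
\begin{equation}\label{rnz}
\left|\frac{A+A}{A+A}\right|\ll|A|^2\ \Rightarrow\ |A+A|\ll|A|.
\end{equation}
Sets with $|A+A|\ll |A|$ have $|A:A|\gg|A|^2$, by the inequality $|A+A|^2|A:A|\gg|A|^4$ of Li and Shen \cite{LS}. One therefore expects \eqref{brn} to improve as soon as
$$K:=\frac{|A|^2}{|A:A|}$$
is large. The first result of this kind is due to Roche-Newton \cite{RN}, who proved that
\begin{equation}\label{old}
\left|\frac{A+A}{A+A}\right|\gg\frac{|A|^2K^{\theta}}{\log|A|}
\end{equation}
with $\theta=1/25$. Lund \cite{Lu} raised the exponent to $\theta=1/8$, and this is the strongest earlier bound that we know of. We prove the following.

\begin{theorem}\label{thm:main}
Let $A$ be a finite set of at least two real numbers, and let $K=|A|^2/|A:A|$. Then
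\begin{equation}\label{main1}
\left|\frac{A+A}{A+A}\right|\gg|A|^2\,\frac{K^{1/5}}{\log^{1/10}(2K)}.
\end{equation}
In particular,
\begin{equation}\label{main2}
\left|\frac{A+A}{A+A}\right|\ll|A|^2\ \Rightarrow\ |A:A|\gg|A|^2.
\end{equation}
\end{theorem}

The implication \eqref{main2} is best possible, and is exactly what \eqref{rnz} predicts for the ratio set. The versions in \cite{RN} and \cite{Lu} lose factors of $\log^{25}|A|$ and $\log^8|A|$ respectively. Removing these factors only needs a more careful dyadic summation, which could also be applied to the arguments of those papers. The real work lies in the exponent, and is contained in the next statement. For a point $p=(x,y)$ with $x\ne0$ write $R(p)=y/x$, and for a set of points write $R(P)=\{R(p):p\in P\}$.

\begin{theorem}\label{thm:geom}
Let $\tau\geq2$ be an integer and let $S$ be a finite set of positive reals with $|S|\geq\tau^{1/5}$. Suppose that $P\subset(0,\infty)^2$ consists of exactly $\tau$ points on the line $y=\la x$ for each $\la\in S$. Then
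$$|R(P+P)|\gg\frac{|S|\,\tau^{6/5}}{\log^{1/10}\tau}.$$
\end{theorem}

We do not expect $1/5$ to be optimal. The identity
$$\frac{a+b}{c+d}=\frac ac\cdot\frac{1+b/a}{1+d/c}$$
shows that a geometric progression determines $O(|A|^3)$ such quotients, so the exponent of $K$ cannot exceed $1$. The natural target is thus the lower bound $|A|^4/|A:A|$, which would be attained by both arithmetic and geometric progressions and would strengthen the inequality of Li and Shen. We prove neither this bound nor \eqref{rnz}.

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\leq CY$ for an absolute constant $C$. Logarithms are taken to base $2$.

\section{Sketch of the proof}

This section is informal, and nothing later depends on it.

As in \cite{BRN}, the starting point is that $\frac{A+A}{A+A}=R(P+P)$ for $P=A\times A$. Two lines through the origin, each carrying $\tau$ points, produce at least $\tau$ slopes, all lying between the two lines. Following \cite{KS,RN,Lu}, we group the lines into clusters of $M$ consecutive lines. Different clusters produce different slopes, so it is enough to study one.

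The critical case to keep in mind is that in which the points on every line form a dilate of one geometric progression $\Gamma$. Each pair of lines then gives only about $\tau$ slopes. Suppose that a cluster gives $DM\tau$ slopes in total, and take $M$ to be a large multiple of $D$. By the Cauchy--Schwarz inequality, two pairs of lines share about $k=\tau/D^2$ slopes on average. The shared slopes correspond to points of $\Gamma\times\Gamma$ on the graph of a M\"obius transformation. The incidence bound used in \cite{RN,Lu} gives $k\ll\tau^{2/3}$, and hence $D\gg\tau^{1/6}$.

To do better, we treat the curves together. In logarithmic coordinates $\Gamma\times\Gamma$ is a square grid, and consecutive points on one of our curves are about $H=\tau/k$ steps apart. The curve turns by about $1/k$ between them, so three consecutive points are nearly collinear. The grid has only $O(\tau^2H^4/k)$ such \textit{thin} triples, and three points determine a M\"obius transformation. Allowing translations of the grid, each curve accounts for $\tau^2k$ thin triples. Hence there is room for only $O(\tau^4/k^6)$ curves, up to translation. Quadruples of lines with different cross-ratios give different curves, and there are at least $M^2/\log M$ cross-ratios. This leads to $D^{10}\log D\gg\tau^2$.

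Two difficulties arise in general. First, an arbitrary Cartesian product has no useful notion of angle. We define thinness by ranking the chords at each point according to their slopes. To show that consecutive triples are usually thin, we exploit a symmetry which exchanges points and curves.

Second, different lines carry different sets, so the curves do not lie over a common grid. We move them to a common grid using a reference line. By a form of Pl\"unnecke's inequality, the cost of this is governed by the sizes of the ratio sets formed from pairs of lines. When these ratio sets are large, smaller clusters already force overlaps. We choose $M$ by a stopping rule, at which the two effects cancel.

Triangles spanned by consecutive points are a classical tool for counting lattice points on convex curves; see Jarn\'ik \cite{Ja} and Swinnerton-Dyer \cite{SD}. Related uses of nearby points in incidence problems appear in the work of Solymosi and Tardos \cite{SoT}, Solymosi and Zahl \cite{SZ}, and Currier, Solymosi and White \cite{CSW}.

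\section{Preliminary results}

We need the Szemer\'edi--Trotter Theorem \cite{ST} and its standard consequence for collinear triples (see \cite{ER}).

\begin{theorem}\label{thm:ST}
Any $n$ points and $n$ lines in $\mathbb R^2$ determine $O(n^{4/3})$ incidences. If $X\subset\mathbb R$ is finite and $|X|\geq2$, then $X\times X$ contains $O(|X|^4\log|X|)$ ordered collinear triples of distinct points.
\end{theorem}

The next lemma is a pointwise form of the entropy inequality of Kaimanovich and Vershik \cite{KV}. It will play the role of Pl\"unnecke's inequality.

\begin{lemma}\label{lem:KV}
Let $X,Y,V$ be sets of $\tau$ positive reals. Let $r_1(w)$, $r_2(w)$ and $r_3(w)$ count the representations of $w$ as $b/y$, as $b/v$ and as $yv/b$ respectively, with $b\in X$, $y\in Y$, $v\in V$. Then
$$\sum_{(b,y,v)\in X\times Y\times V}\frac{r_1(b/y)\,r_2(b/v)}{r_3(yv/b)}\leq\tau^3.$$
\end{lemma}

\begin{proof}
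Consider the triples with a given value $t=yv/b$. They satisfy $b/y=v/t$ and $b/v=y/t$, and each is determined by $(y,v)$. Their contribution is therefore at most
$$\frac1{r_3(t)}\sum_{v\in V}r_1(v/t)\sum_{y\in Y}r_2(y/t)=r_3(t),$$
since both sums equal $r_3(t)$. Now sum over $t$.
\end{proof}

We also use a simple fact about two-coloured multipartite graphs.

\begin{lemma}\label{lem:colour}
Partition a set of size $N$ into classes. Suppose that the set of ordered pairs of elements from different classes is the union of two symmetric sets $E_-$ and $E_+$. Then at least $|E_-||E_+|/(4N)$ triples $(p,q,q')$ satisfy $(p,q)\in E_-$ and $(p,q')\in E_+$.
\end{lemma}

\begin{proof}
Consider the quadruples with $(p_1,p_2)\in E_+$ and $(p_3,p_4)\in E_-$. Since $p_3$ and $p_4$ may be interchanged, at least half of them have $p_1$ and $p_3$ in different classes. For such a quadruple, either $(p_1,p_3)\in E_-$ and $(p_1,p_3,p_2)$ is a triple of the required kind, or $(p_3,p_1)\in E_+$ and $(p_3,p_4,p_1)$ is one. Each triple arises from at most $2N$ quadruples.
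\end{proof}

We now define thin triples. Let $U$ and $V$ be sets of $\tau$ positive reals, and let $H\geq1$ and $\Theta>0$. Two elements of $U$, or of $V$, are \textit{within $H$ steps} if their positions in the increasing ordering of that set differ by at most $H$. For $\xi=(a,v)\in U\times V$, let $\N(\xi)$ be the set of $(a',v')\in U\times V$ such that $a'\neq a$, $a'$ is within $H$ steps of $a$, and $v'$ is within $H$ steps of $v$. Thus $|\N(\xi)|\leq9H^2$. For $\xi'=(a',v')$ with $a'\neq a$, put
$$s(\xi,\xi'):=\frac{\log v'-\log v}{\log a'-\log a}.$$
A triple $(\xi,\xi',\xi'')$ with $\xi',\xi''\in\N(\xi)$ is \textit{$(H,\Theta)$-thin} if there are at most $\Theta$ points $\zeta\in\N(\xi)$ for which $s(\xi,\zeta)$ lies in the closed interval with endpoints $s(\xi,\xi')$ and $s(\xi,\xi'')$.

\begin{lemma}\label{lem:thin}
There are at most $18\tau^2H^2\Theta$ triples in $U\times V$ that are $(H,\Theta)$-thin.
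\end{lemma}

\begin{proof}
There are at most $9\tau^2H^2$ choices of $(\xi,\xi')$. Among the admissible $\xi''$ with $s(\xi,\xi'')\geq s(\xi,\xi')$, take one with $s(\xi,\xi'')$ largest. Its interval contains the slopes of all the others, so there are at most $\Theta$ of them. The case $s(\xi,\xi'')\leq s(\xi,\xi')$ is the same.
\end{proof}

Finally, we describe the curves that occur in the proof. For distinct reals $\la,\mu$ let
$$\phi_{\la\mu}(z):=\frac{\mu-z}{z-\la}.$$
This M\"obius transformation maps the open interval between $\la$ and $\mu$ monotonically onto $(0,\infty)$. For $a,x>0$ we have
\begin{equation}\label{phi}
R\big((a,\la a)+(x,\mu x)\big)=z\quad\Longleftrightarrow\quad a/x=\phi_{\la\mu}(z).
\end{equation}
Let $\bl=(\la_1,\la_2,\la_3,\la_4)$ be a quadruple of distinct reals. Let $\Delta_{\bl}$ be the open interval, possibly empty, on which $\phi_{\la_1\la_2}$ and $\phi_{\la_3\la_4}$ are both positive. For $x,t>0$ and $z\in\Delta_{\bl}$, define
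$$\gamma_{\bl,x,t}(z):=\big(x\,\phi_{\la_1\la_2}(z),\ t\,\phi_{\la_3\la_4}(z)\big).$$
Both coordinates are strictly monotone in $z$. Define also the cross-ratio
$$\chi(\bl):=\frac{(\la_4-\la_2)(\la_1-\la_3)}{(\la_2-\la_3)(\la_4-\la_1)}.$$
The calculations behind the following lemma are given in the appendix.

\begin{lemma}\label{lem:curves}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] There is a continuous function $s_{\bl}$ on $\Delta_{\bl}$, taking each value at most twice, such that
$$s\big(\gamma_{\bl,x,t}(z),\gamma_{\bl,x,t}(z')\big)\in s_{\bl}([z,z'])$$
for all $x,t>0$ and all $z<z'$ in $\Delta_{\bl}$.
\item[(ii)] If $\gamma_{\bl,x,t}$ and $\gamma_{\bl',x',t'}$ have three common points, then $\chi(\bl)=\chi(\bl')$. If in addition $\bl=\bl'$, then $(x,t)=(x',t')$.
\item[(iii)] Let $I$ be a set of $M\geq4$ reals. There are $O(M^5\log M)$ pairs $(\bl,\bl')$ of quadruples of distinct elements of $I$ with $\la_1=\la_1'$ and $\chi(\bl)=\chi(\bl')$.
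\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{thm:geom}}

For $\la\in S$, let $\A_\la$ be the set of points of $P$ on the line $y=\la x$, and let $A_\la$ be the set of their first coordinates. Put
$$B:=10^6,\qquad D:=\frac{c_0\,\tau^{1/5}}{\log^{1/10}\tau},$$
where $0<c_0\leq1/(2B)$ is a small absolute constant. No implied constant below depends on $c_0$. Suppose for a contradiction that
\begin{equation}\label{assume}
|R(P+P)|\leq\tfrac12D|S|\tau.
\end{equation}

A \textit{cluster} is a set $I$ of consecutive elements of $S$. A \textit{pair of $I$} is an ordered pair $(p,q)\in\A_\la\times\A_\mu$ with $\la,\mu\in I$ distinct. Let $Z(I)$ be the set of slopes $R(p+q)$ given by the pairs of $I$. It lies strictly between $\min I$ and $\max I$, so disjoint clusters give disjoint sets.

By \eqref{phi}, any two consecutive lines give at least $\tau$ slopes between them. Hence $|R(P+P)|\geq(|S|-1)\tau\geq|S|\tau/2$, and so $D\geq1$. It follows that $\tau\geq c_0^{-5}$. We may therefore assume that $\tau$ is as large as we wish.

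\subsection{Choosing the cluster}
For distinct $\la,\mu\in S$, let $r_{\la\mu}(w)$ be the number of $(b,y)\in A_\la\times A_\mu$ with $b/y=w$. The \textit{weight} of the pair $((b,\la b),(y,\mu y))$ is $r_{\la\mu}(b/y)$. It lies between $1$ and $\tau$, and is unchanged when the two points are interchanged.

\begin{lemma}\label{lem:cluster}
There is a cluster $I$ of size $M$, with $4\leq M\leq2BD$ and $|Z(I)|\leq DM\tau$, such that the following holds with
\begin{equation}\label{rho}
\rho:=\frac{\tau M}{BD}.
\end{equation}
At least $3M^2\tau^2/8$ pairs of $I$ have weight less than $\rho$, and at least $M^2\tau^2/16$ pairs of $I$ have weight at least $\rho/2$.
\end{lemma}

\begin{proof}
Choose the integer $n$ with $BD<2^n\leq2BD$. Then $2^n\leq\tau^{1/5}\leq|S|$, so $S$ contains at least $|S|/2^{n+1}$ disjoint clusters of size $2^n$. By \eqref{assume}, one of them, say $I_n$, has $|Z(I_n)|\leq D2^n\tau$. Repeatedly passing to the half which gives fewer slopes, we obtain clusters $I_1\subset\dots\subset I_n$ with $|I_j|=2^j$ and $|Z(I_j)|\leq D2^j\tau$.

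Call $I_j$ \textit{heavy} if at least half of its pairs have weight at least $2^j\tau/(BD)$. The cluster $I_n$ is not heavy, as this threshold exceeds $\tau$. On the other hand, write $I_1=\{\la,\mu\}$. By \eqref{phi}, the ratio $b/y$ takes at most $2D\tau$ values on $A_\la\times A_\mu$. So at most $2\cdot2D\tau\cdot2\tau/(BD)\leq\tau^2$ of the $2\tau^2$ pairs of $I_1$ fall below the threshold, and $I_1$ is heavy.

Take $j\geq2$ such that $I_{j-1}$ is heavy and $I_j$ is not, and put $I=I_j$ and $M=2^j$. At least $\frac12M(M-1)\tau^2$ pairs of $I$ have weight less than $\rho$. At least $\frac12\cdot\frac M2(\frac M2-1)\tau^2$ pairs of $I_{j-1}$ have weight at least $\rho/2$. Since $M\geq4$, the lemma follows.
\end{proof}

Fix this cluster, and note that $\rho\leq2\tau$.

\subsection{Choosing the reference line}
We next find many slopes which have a controlled number of representations, and which can also be described using a single line $\A_\nu$.

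\begin{lemma}\label{lem:ref}
There exist $\nu\in I$ and a real number $\sigma$ with $1/2<\sigma\leq\rho/2$ such that the following holds with
$$\delta:=\left(\frac\sigma\rho\right)^{1/20},\qquad\omega:=\frac{800\tau^3}{\sigma\rho}.$$
For each ordered pair of distinct $\la,\mu\in I$ there are sets $Z_{\la\mu}\subset Z(I)$ and $\Omega_{\la\mu}\subset(0,\infty)$, with $|\Omega_{\la\mu}|\leq\omega$, such that
\begin{enumerate}
\item[(i)] every $z\in Z_{\la\mu}$ equals $R(p+q)$ for at least $\sigma$ pairs $(p,q)\in\A_\la\times\A_\mu$;
\item[(ii)] for every $z\in Z_{\la\mu}$, at least $\tau/800$ pairs $(v,t)\in A_\nu\times\Omega_{\la\mu}$ satisfy $v=t\,\phi_{\la\mu}(z)$;
\item[(iii)] $\displaystyle\Sigma:=\sum_{\la\neq\mu}|Z_{\la\mu}|\geq\frac{\delta M^2\tau^2}{48000\,\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:colour} to the $M\tau$ points of the cluster, partitioned according to their lines. Take $E_-$ to be the pairs of weight less than $\rho$, and $E_+$ to be those of weight at least $\rho/2$. We obtain at least $\frac3{512}M^3\tau^3\geq\frac1{200}M^3\tau^3$ triples $(p,q,q')$. Choose $\nu\in I$ so that at least $M^2\tau^3/200$ of them have $q'\in\A_\nu$. Each of these is described by distinct $\la,\mu\in I$ with $\la\ne\nu$ and by a triple $(b,y,v)\in A_\la\times A_\mu\times A_\nu$ with
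$$r_{\la\mu}(b/y)<\rho,\qquad r_{\la\nu}(b/v)\geq\rho/2.$$

Let $r^*_{\la\mu}(t)$ be the number of $(b,y,v)\in A_\la\times A_\mu\times A_\nu$ with $yv/b=t$. By Lemma \ref{lem:KV}, for each $(\la,\mu)$ at most $\tau^3/400$ triples satisfy
$$r_{\la\mu}(b/y)\,r_{\la\nu}(b/v)>400\,r^*_{\la\mu}(yv/b).$$
After these are discarded, at least $M^2\tau^3/400$ triples remain. Writing $w=b/y$, each of them satisfies
\begin{equation}\label{popular}
r_{\la\mu}(w)<\rho,\qquad r^*_{\la\mu}(v/w)\geq\rho\, r_{\la\mu}(w)/800.
\end{equation}
Call a pair $((b,\la b),(y,\mu y))$ of $I$ \textit{useful} if \eqref{popular} holds for at least $\tau/800$ elements $v\in A_\nu$. The other pairs account for at most $M^2\tau^3/800$ of the remaining triples, so there are at least $M^2\tau^2/800$ useful pairs.

Since $\sum_{h\geq1}2^{-h/20}<30$, there is an integer $h\geq1$ such that, with $\sigma=2^{-h}\rho$, at least $2^{-h/20}M^2\tau^2/24000$ useful pairs have weight in $[\sigma,2\sigma)$. Weights are at least $1$, so $\sigma>1/2$. Let $Z_{\la\mu}$ be the set of slopes $R(p+q)$ given by those of these pairs which lie in $\A_\la\times\A_\mu$, and let
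$$\Omega_{\la\mu}:=\{t:r^*_{\la\mu}(t)\geq\sigma\rho/800\}.$$
As $\sum_tr^*_{\la\mu}(t)=\tau^3$, we have $|\Omega_{\la\mu}|\leq\omega$. By \eqref{phi}, the weight of $(p,q)$ is the number of pairs in $\A_\la\times\A_\mu$ giving the same slope. This proves (i) and (iii). Finally, (ii) follows from \eqref{popular} with $w=\phi_{\la\mu}(z)$ and $t=v/w$.
\end{proof}

From $1/2<\sigma\leq\rho/2\leq\tau$ we get
\begin{equation}\label{ranges}
\delta^2\gg\tau^{-1/10},\qquad\omega\geq\tau.
\end{equation}

\subsection{Many overlaps}
From now on, a \textit{quadruple} means a quadruple $\bl=(\la_1,\la_2,\la_3,\la_4)$ of distinct elements of $I$. For each quadruple define
$$\G_{\bl}:=\{(p,q)\in\A_{\la_1}\times\A_{\la_2}:R(p+q)\in Z_{\la_3\la_4}\}.$$

\begin{lemma}\label{lem:lower}
We have $\displaystyle\sum_{\bl}|\G_{\bl}|\gg M^4\omega\,\frac{\delta^2\tau}{D^2}$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and Lemma \ref{lem:ref}(iii),
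\begin{equation}\label{cs}
\sum_{\la_1\neq\la_2}\ \sum_{\la_3\neq\la_4}|Z_{\la_1\la_2}\cap Z_{\la_3\la_4}|\geq\frac{\Sigma^2}{|Z(I)|}\gg\frac{\delta^2M^3\tau^3}{\sigma^2D}.
\end{equation}
The terms with $\{\la_1,\la_2\}=\{\la_3,\la_4\}$ contribute at most $2\Sigma$. This is at most half of $\Sigma^2/|Z(I)|$, because
$$\frac\Sigma{|Z(I)|}\geq\frac{\delta M\tau}{48000\,\sigma D}=\frac B{48000}\cdot\frac{\delta\rho}\sigma\geq4.$$

Next consider one of the $O(M^3)$ terms in which the two pairs of slopes have exactly one element in common, say $\{\la,\mu\}$ and $\{\la,\mu'\}$. By Lemma \ref{lem:ref}(i), each element of the intersection yields at least $\sigma^2$ solutions of
$$R\big((a,\la a)+(x,\mu x)\big)=R\big((b,\la b)+(y,\mu'y)\big),\qquad a,b\in A_\la,\ x\in A_\mu,\ y\in A_{\mu'}.$$
This equation rearranges to
$$b=\frac{\mu'-\la}{\mu-\la}\cdot\frac yx\,a+\frac{\mu'-\mu}{\mu-\la}\,y.$$
Different choices of $(x,y)$ give different lines in the $(a,b)$-plane, so there are $O(\tau^{8/3})$ solutions by Theorem \ref{thm:ST}. These terms therefore contribute $O(M^3\tau^{8/3}/\sigma^2)$ in total. The ratio of this to the right-hand side of \eqref{cs} is
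$$O\big(D\delta^{-2}\tau^{-1/3}\big)=O(\tau^{-1/30}),$$
by \eqref{ranges} and $D\leq\tau^{1/5}$. Since $\tau$ is large, the terms with four distinct slopes contribute at least $\Sigma^2/(4|Z(I)|)$ to \eqref{cs}.

By Lemma \ref{lem:ref}(i) again, $|\G_{\bl}|\geq\sigma|Z_{\la_1\la_2}\cap Z_{\la_3\la_4}|$. Hence
$$\sum_{\bl}|\G_{\bl}|\gg\frac{\delta^2M^3\tau^3}{\sigma D}=\frac{M^4\omega}{800B}\cdot\frac{\delta^2\tau}{D^2},$$
where we have used \eqref{rho} and the definition of $\omega$.
\end{proof}

\subsection{Few quadruples have large overlap}
Put $\eta:=1/30000$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $k\geq1/\eta$, the number of quadruples $\bl$ with $|\G_{\bl}|\geq k\omega$ is
$$O\left(\frac{M^3}{k^3}\left(\frac{\tau^5\log M}\omega\right)^{1/2}\right).$$
\end{lemma}

\begin{proof}
Since $|\G_{\bl}|\leq\tau^2$ and $\omega\geq\tau$, we may assume that $k\leq\tau$. Set
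$$F:=\left\lceil\frac\omega{\eta\tau}\right\rceil,\qquad H:=\frac\tau{\eta k},\qquad\Theta:=\frac{54H^2}{\eta^2k}.$$
Then $H\geq1$ and $F+1\leq3\omega/(\eta\tau)$. Below, \textit{thin} means $(H,\Theta)$-thin.

\medskip
\noindent\textit{Step 1: orienting a quadruple.}
Regard $\G_{\bl}$ as a bipartite graph, and give the edge $e=(p,q)$ the \textit{label} $R(p+q)\in\Delta_{\bl}$. By \eqref{phi}, the edges at any one vertex have distinct labels. Let $z_1<\dots<z_d$ be the labels at a vertex $u$. If the edge $e$ at $u$ has label $z_h$, define
$$J_u(e):=\begin{cases}[z_h,z_{h+F}]&\text{if }h+F\leq d,\\ [z_h,\infty)&\text{otherwise.}\end{cases}$$
For fixed $u$, every real number lies in at most $F+1$ of the intervals $J_u(e)$.

For an edge $e=(p,q)$, the intervals $J_p(e)$ and $J_q(e)$ have the same left endpoint, so one contains the other. Call $\bl$ \textit{oriented} if $J_q(e)\subset J_p(e)$ for at least half of the edges. Interchanging $\la_1$ and $\la_2$ gives the same labelled graph with its two sides exchanged. Therefore at least half of the quadruples with $|\G_{\bl}|\geq k\omega$ are oriented, and it suffices to count those.

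\medskip
\noindent\textit{Step 2: an oriented quadruple gives many thin triples.}
Fix an oriented $\bl$ with $G:=|\G_{\bl}|\geq k\omega$. A \textit{flag} is a triple $f=(e,v,t)$ with
$$e=(p,q)\in\G_{\bl},\qquad v\in A_\nu,\qquad t\in\Omega_{\la_3\la_4},\qquad v=t\,\phi_{\la_3\la_4}(z),$$
where $z=z(f)$ is the label of $e$. Write $p=(a,\la_1a)$ and $q=(x,\la_2x)$. The \textit{point} of $f$ is $\xi(f):=(a,v)\in A_{\la_1}\times A_\nu$, and the \textit{curve} of $f$ is $(x,t)$. By \eqref{phi},
$$\xi(f)=\gamma_{\bl,x,t}(z(f)).$$
There are at most $\tau\omega$ curves, and a flag is determined by its point and its curve. Order the flags on each curve by their labels, which are distinct. Let $f'$ and $f''$ be the next two flags after $f$ on its curve, when these exist.

By Lemma \ref{lem:ref}(ii), at least $G\tau/1600$ flags satisfy $J_q(e)\subset J_p(e)$. We discard four kinds of flags.

\smallskip
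(a) \textit{Flags for which $f''$ does not exist.} There are at most $2\tau\omega\leq2\eta G\tau$ of these. In (b) and (c) we consider only flags for which $f''$ exists.

\smallskip
(b) \textit{Flags with $z(f'')\notin J_q(e)$.} For such a flag, the interval $(z(f),z(f'')]$ contains more than $F$ of the labels at $q$. Along one curve the vertex $q$ is fixed, and these intervals cover each real number at most twice. So the curve carries at most $2\deg(q)/F$ such flags. Summing over $q$ and $t$ gives at most $2G\omega/F\leq2\eta G\tau$ flags.

\smallskip
(c) \textit{Flags with $\xi(f'')\notin\N(\xi(f))$.} Both coordinates are strictly monotone along a curve. In each coordinate, the numbers of steps from $\xi(f)$ to $\xi(f'')$ therefore sum to at most $2\tau$ along the curve. So each curve carries at most $4\tau/H=4\eta k$ such flags, and the total is at most $4\eta k\tau\omega\leq4\eta G\tau$.

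\smallskip
(d) \textit{Flags with $n(f)>\Theta$}, where
$$n(f):=\big|\{\zeta\in\N(\xi(f)):s(\xi(f),\zeta)\in s_{\bl}(J_p(e)\cap\Delta_{\bl})\}\big|.$$
The flags with a given point $\xi=(a,v)$ all have the same $p$. They have distinct edges, because $e$ and $v$ determine $t$. By Lemma \ref{lem:curves}(i), a given value $s(\xi,\zeta)$ has at most two preimages under $s_{\bl}$, and each preimage lies in at most $F+1$ of the intervals $J_p(e)$. Summing over $\xi$ and $\zeta$, we obtain
$$\sum_fn(f)\leq\tau^2\cdot9H^2\cdot2(F+1)\leq\frac{54H^2\tau\omega}\eta=\Theta\cdot\eta k\omega\tau.$$
Hence there are at most $\eta G\tau$ flags of this kind.

\smallskip
In all, we have discarded at most $9\eta G\tau\leq G\tau/3200$ flags. So at least $k\omega\tau/3200$ flags satisfy $J_q(e)\subset J_p(e)$ and have not been discarded. Call these flags \textit{good}.

We claim that $(\xi(f),\xi(f'),\xi(f''))$ is a thin triple in $A_{\la_1}\times A_\nu$ whenever $f$ is good. By (c) and monotonicity, $\xi(f')$ and $\xi(f'')$ lie in $\N(\xi(f))$. By (b),
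$$[z(f),z(f'')]\subset J_q(e)\subset J_p(e).$$
Lemma \ref{lem:curves}(i) now shows that $s(\xi(f),\xi(f'))$ and $s(\xi(f),\xi(f''))$ both belong to $s_{\bl}(J_p(e)\cap\Delta_{\bl})$. This set is an interval, since $s_{\bl}$ is continuous, so it contains everything between the two values. The claim follows from (d).

\medskip
\noindent\textit{Step 3: counting quadruples.}
Let $m(\bl)$ be the number of quadruples $\bl'$ with $\la_1'=\la_1$ and $\chi(\bl')=\chi(\bl)$, and let $\Lambda>0$. By Lemma \ref{lem:curves}(iii), there are $O(M^5\Lambda^{-1}\log M)$ quadruples with $m(\bl)>\Lambda$.

Now fix $\la_1$, and consider the oriented quadruples $\bl$ with this first entry for which $|\G_{\bl}|\geq k\omega$ and $m(\bl)\leq\Lambda$. Their good flags all give thin triples in the same grid $A_{\la_1}\times A_\nu$. By Lemma \ref{lem:curves}(ii), such a triple determines $\chi(\bl)$, which leaves at most $\Lambda$ possibilities for $\bl$. Once $\bl$ is known, the triple determines the curve $(x,t)$, and hence the flag.

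By Lemma \ref{lem:thin}, the grid has at most $18\tau^2H^2\Theta\ll\tau^6/k^5$ thin triples. The number of quadruples under consideration is therefore
$$O\left(\frac{\Lambda\tau^6/k^5}{k\omega\tau}\right)=O\left(\frac{\Lambda\tau^5}{\omega k^6}\right).$$
Summing over $\la_1$, we find that the number of oriented quadruples with $|\G_{\bl}|\geq k\omega$ is
$$O\left(\frac{M\Lambda\tau^5}{\omega k^6}+\frac{M^5\log M}\Lambda\right).$$
The choice $\Lambda=M^2k^3(\omega\tau^{-5}\log M)^{1/2}$ completes the proof.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{lem:lower}, there is an absolute constant $c_1>0$ such that
$$\sum_{\bl}|\G_{\bl}|\geq2M^4\omega k_0,\qquad\text{where }k_0:=\frac{c_1\delta^2\tau}{D^2}.$$
By \eqref{ranges} we have $k_0\gg\tau^{1/2}$, so $k_0\geq1/\eta$. The quadruples with $|\G_{\bl}|<k_0\omega$ contribute at most $M^4\omega k_0$ to the sum. Decompose the others dyadically and apply Lemma \ref{lem:key} with $k=2^hk_0$. This gives
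$$M^4\omega k_0\ll\sum_{h\geq0}2^{h+1}k_0\omega\cdot\frac{M^3}{(2^hk_0)^3}\left(\frac{\tau^5\log M}\omega\right)^{1/2},$$
and hence
\begin{equation}\label{final}
M^2\omega\,k_0^6\ll\tau^5\log M.
\end{equation}
By \eqref{rho}, we have $M^2\omega=800B^2D^2\tau\rho/\sigma$. Also $\delta^{12}\geq\sigma/\rho$. So the left-hand side of \eqref{final} is $\gg\tau^7/D^{10}$. As $M\leq2BD\leq\tau$, we conclude that
$$\tau^2\ll D^{10}\log\tau=c_0^{10}\tau^2.$$
This is a contradiction if $c_0$ is small enough, and Theorem \ref{thm:geom} is proved. \qed

\section{Proof of Theorem \ref{thm:main}}

Write $\Psi(x):=x^{1/5}/\log^{1/10}(2x)$, which is increasing for $x\geq1$. At least a third of the elements of $A$ are nonzero and have the same sign. Passing to these elements, and negating them if necessary, enlarges neither $A:A$ nor $\frac{A+A}{A+A}$. It decreases $K$ by a factor of at most $9$. We may therefore assume that $A\subset(0,\infty)$. By \eqref{brn}, we may also assume that $K\geq4$.

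For an integer $\tau\geq2$, let $S_\tau$ be the set of slopes of lines through the origin which contain at least $\tau$ points of $A\times A$. We claim that
\begin{equation}\label{rich}
|S_\tau|\,\tau\,\Psi(\tau)\ll\left|\frac{A+A}{A+A}\right|.
\end{equation}
If $|S_\tau|\geq\tau^{1/5}$, choose $\tau$ points of $A\times A$ on each of these lines and apply Theorem \ref{thm:geom}. If $0<|S_\tau|<\tau^{1/5}$, then $\tau\leq|A|$. The left-hand side is then at most $|A|^{7/5}$, and \eqref{brn} suffices.

The set $A\times A$ is covered by $|A:A|$ lines through the origin. Those with fewer than $K/2$ points contain at most $|A|^2/2$ points altogether. With $\tau_0=\lceil K/2\rceil$, it follows from \eqref{rich} that
$$\frac{|A|^2}2\leq\sum_{h\geq0}2^{h+1}\tau_0\,|S_{2^h\tau_0}|\ll\left|\frac{A+A}{A+A}\right|\sum_{h\geq0}\frac1{\Psi(2^h\tau_0)}.$$
Since $\Psi(2^h\tau_0)\geq2^{h/5}(h+1)^{-1/10}\Psi(\tau_0)$, the last sum is $O(1/\Psi(K))$. This proves \eqref{main1}. The implication \eqref{main2} follows because $\Psi(K)\to\infty$ as $K\to\infty$. \qed

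\section*{Appendix: Proof of Lemma \ref{lem:curves}}

(i) We have
$$\frac{\phi_{\la\mu}'(z)}{\phi_{\la\mu}(z)}=\frac{\mu-\la}{(z-\la)(z-\mu)},$$
which does not vanish between $\la$ and $\mu$. Define
$$s_{\bl}(z):=\frac{(\la_4-\la_3)(z-\la_1)(z-\la_2)}{(\la_2-\la_1)(z-\la_3)(z-\la_4)}.$$
This is the quotient of the derivatives of $\log(t\phi_{\la_3\la_4})$ and $\log(x\phi_{\la_1\la_2})$, so the required inclusion follows from Cauchy's mean value theorem. The four slopes are distinct, so $s_{\bl}$ is a rational function of degree two, and takes each value at most twice. It has no pole in $\Delta_{\bl}$.

\medskip
(ii) The curve $\gamma_{\bl,x,t}$ lies on the graph of the M\"obius transformation
$$g(a):=t\,\phi_{\la_3\la_4}\big(\phi_{\la_1\la_2}^{-1}(a/x)\big),$$
and any three distinct points of the curve determine $g$. We have
$$g(0)=t\,\phi_{\la_3\la_4}(\la_2),\qquad g(\infty)=t\,\phi_{\la_3\la_4}(\la_1),\qquad g^{-1}(\infty)=x\,\phi_{\la_1\la_2}(\la_3).$$
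All three values are finite and nonzero, because the slopes are distinct. Thus $g$ determines $\chi(\bl)=g(0)/g(\infty)$. If $\bl$ is known, then the second and third formulas recover $t$ and $x$.

\medskip
(iii) Fix $\la_1=\la_1'$ and let $X=\{1/(\la-\la_1):\la\in I\setminus\{\la_1\}\}$. For $h=2,3,4$, put $\mu_h=1/(\la_h-\la_1)$ and $\mu_h'=1/(\la_h'-\la_1)$. Then
$$\chi(\bl)=\frac{\mu_2-\mu_4}{\mu_2-\mu_3},\qquad\chi(\bl')=\frac{\mu_2'-\mu_4'}{\mu_2'-\mu_3'}.$$
If these are equal, then $(\mu_2,\mu_2')$, $(\mu_3,\mu_3')$ and $(\mu_4,\mu_4')$ are distinct collinear points of $X\times X$. By Theorem \ref{thm:ST}, there are $O(M^4\log M)$ such triples. Summing over the $M$ choices of $\la_1$ gives the result. \qed

\end{document}
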